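\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{result}{Result}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\alg}{\mathsf{ALG}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\gapm}{\mathsf{gap}_{\mathsf{items}}}
\newcommand{\gapd}{\mathsf{gap}_{\mathsf{size}}}
\newcommand{\gapn}{\mathsf{gap}_{\mathsf{net}}}
\newcommand{\zset}{\mathcal{Z}}
\begin{document}

\title{Prophet Inequalities for Bundles and Routes\\ with Multiple Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study prophet inequalities in markets where every item has $B$ copies and every buyer needs several items at once. Fotakis, Platanos and Tolias~\cite{FPT25} gave static bundle prices for single-minded buyers with competitive ratio $O(m^{1/(B+1)})$ when there are $m$ items, and $O(d^{1/B})$ when bundles have size at most $d$. Their lower bounds have the smaller exponents $1/(B+2)$ and $1/(B+1)$. We close both gaps in the exponent for every $B$: no online algorithm has ratio better than $m^{1/(B+1)-o(1)}$, or better than $\Omega((d/\log d)^{1/B})$.

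The same authors obtained ratio $O(m^{1/(B+1)})$ for routing in a directed network with $m$ edges of capacity $B$, where a buyer accepts any path between her two terminals. Lower bounds for fixed bundles do not apply to this problem, and the bounds known to us were at most polylogarithmic in $m$. We prove a lower bound of $\Omega(m^{1/(6B+21)})$ for every fixed $B$, so the optimal ratio is $m^{\Theta(1/B)}$. This holds even for acyclic networks and i.i.d.\ values in $\{0,1\}$.
\end{abstract}

\section{Introduction}

A basic question in market design is how much welfare is lost when buyers must be served as they arrive. In the \emph{prophet inequality} model~\cite{KS77,SC84}, the buyers' values are drawn independently from known distributions. The seller sees the values one at a time and makes an irrevocable decision about each buyer. She is compared with a prophet, who sees all values before allocating anything. The \emph{competitive ratio} is the expected welfare of the prophet divided by that of the seller.

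The ratio is a constant when valuations have no complements~\cite{FGL15,CC23}. Complements change the picture. Suppose that the buyers are \emph{single-minded}, so that each wants one bundle and has no use for a part of it. If bundles have size at most $d$ and each item has one copy, then the ratio is $O(d)$~\cite{KW12,CCFPW22}, and it was recently shown to be $\Omega(d/\log d)$~\cite{FPT26}.

Most sellers, however, hold several copies of each item. A shop stocks many units of a product, and a link in a network carries many connections. It is therefore natural to ask how quickly the ratio falls with the number $B$ of copies. Fotakis, Platanos and Tolias~\cite{FPT25} posed this question and studied it in three settings: single-minded buyers with $m$ items, single-minded buyers with bundles of size at most $d$, and routing in a directed network with $m$ edges. They designed a static and anonymous bundle-pricing mechanism for each setting. In the first two settings their upper and lower bounds differ by a polynomial factor for every fixed $B$. Their lower bounds do not cover routing.

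In this paper we determine the exponent in the first two settings, and we determine it up to a constant factor in the third. Table~\ref{tab:results} summarizes the bounds.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
setting & previous lower bound & our lower bound & upper bound~\cite{FPT25}\\
\hline
$m$ items & $\Omega((m/\log m)^{1/(B+2)})$~\cite{FPT25} & $m^{1/(B+1)-o(1)}$ & $O(m^{1/(B+1)})$\\
\hline
bundle size $d$ & $\Omega((d/\log d)^{1/(B+1)})$~\cite{FPT25} & $\Omega((d/\log d)^{1/B})$ & $O(d^{1/B})$\\
\hline
routing & $(\log m)^{\Theta(1)}$~\cite{CMT19} & $\Omega(m^{1/(6B+21)})$ & $O(m^{1/(B+1)})$\\
\hline
\end{tabular}
\caption{Bounds on the competitive ratio for a fixed number $B\ge 2$ of copies.}
\label{tab:results}
\end{table}

\subsection{Our Results and Techniques}

All our lower bounds apply to arbitrary randomized online algorithms, whether or not they post prices. The arrival order is fixed and known to the algorithm.

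\paragraph{Competitive Ratio in the Number of Items.}
Our first result shows that the exponent $1/(B+1)$ is optimal.

\begin{result}
For single-minded buyers and $m$ items with $B$ copies each, every online algorithm has competitive ratio at least
\[
\Omega\big(m^{1/(B+1)}\big)\cdot 2^{-O(\sqrt{\log m}/B^{3/2})},
\]
even if the values are i.i.d.\ and lie in $\{0,1\}$.
\end{result}

We use the standard hard instance~\cite{BIK07,CHMS10,KW12}, in which the seller must commit to one of many groups of buyers, while the prophet finds a group whose members all have positive value. In~\cite{FPT25} each group is a partition of the items, and any $B+1$ classes from distinct partitions intersect. Such a group uses each item only once, although it could use it $B$ times. We exploit this slack. Each of our items carries a list of $B-1$ positions, and the buyers in these positions demand the item whatever their group is. Only the last copy is then used to tell groups apart, so pairwise intersections suffice.

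\paragraph{Competitive Ratio in the Bundle Size.}
For bounded bundles we match the upper bound up to a factor of $O((\log d)^{1/B})$.

\begin{result}
For single-minded buyers with bundles of size at most $d$ and $B$ copies of each item, every online algorithm has competitive ratio $\Omega((d/\log d)^{1/B})$.
\end{result}

The case $B=1$ is the theorem of~\cite{FPT26}, and the result is new for $B\ge 2$. Buyers arrive in stages of equal total value, and each stage has far fewer buyers with positive value than the one before. The prophet can thus serve the late buyers at almost no cost to the early ones. We design the items so that serving a $\rho$-fraction of a stage sells out roughly a $\rho^B$-fraction of its items. Late buyers demand random items of the earlier stages, so an online seller can afford only a small $\rho$.

\paragraph{Competitive Ratio for Network Routing.}
In a network the seller chooses the path of each accepted buyer. We show that this freedom does not remove the polynomial loss.

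\begin{result}
For every fixed $B$, there are directed acyclic networks with at most $m$ edges, all of capacity $B$, on which every online algorithm has competitive ratio $\Omega(m^{1/(6B+21)})$. The values are i.i.d.\ and lie in $\{0,1\}$.
\end{result}

Two obstacles separate this problem from the previous ones. First, those instances have exponentially many different bundles, whereas a network has only $O(m^2)$ pairs of terminals. Second, paths that meet repeatedly create detours. The second obstacle is familiar from integrality gaps for directed routing~\cite{CGKT07}, and we handle it in the same way, with lines whose directions are in convex position. An integrality gap is not enough for us, since it hurts the prophet as much as the seller.

Our new ingredient is a gadget that forces a buyer to choose one of several segments. Each segment is needed by many other buyers, but few of these have positive value. The prophet knows a segment that nobody will need. The seller has to guess, and she repeats such guesses along the entire route. We show that, outside a small exceptional set, a gadget that carries $B$ accepted buyers has very few future buyers who can still be routed.

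\subsection{Other Related Work}

\paragraph{Prophet inequalities with one copy.}
Kleinberg and Weinberg~\cite{KW12} proved an $O(q)$ upper bound and an $\Omega(\sqrt q)$ lower bound for the intersection of $q$ matroids. The lower bound was improved slightly by Saxena, Velusamy and Weinberg~\cite{SVW23}, and then to $\Omega(q/\log q)$ by Fotakis, Platanos and Tolias~\cite{FPT26}, using two-point distributions whose positive values differ between buyers. The latter paper also obtains $qe^{-O(\sqrt{\log q})}$ for i.i.d.\ Bernoulli values. These instances consist of partition matroids, so they give the same bounds for single-minded buyers with $d=q$ and $B=1$.

\paragraph{Online allocation of paths.}
Chawla, Miller and Teng~\cite{CMT19} studied bundle pricing for intervals of a line and for paths in a tree. They showed that the ratio for intervals improves linearly with the capacity. Their lower bounds apply to routing, but they are at most polylogarithmic in the size of the network.

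\paragraph{Offline routing with congestion.}
Chuzhoy, Guruswami, Khanna and Talwar~\cite{CGKT07} proved integrality gaps and hardness of approximation of the form $m^{\Omega(1/B)}$ for directed routing with congestion $B$. Directions in convex position were used earlier to force unique paths by Hesse~\cite{Hes03}, and unique shortest paths by Coppersmith and Elkin~\cite{CE06}.

\paragraph{Qualitatively independent partitions.}
Two partitions are \emph{qualitatively independent} if every class of one meets every class of the other. Gargano, K\"orner and Vaccaro~\cite{GKV94} determined the growth rate of the largest pairwise independent family when the number of classes is fixed. We need a construction in which the number of classes grows (Lemma~\ref{lem:qi}). We do not claim that lemma as a contribution: its consequence for $B=1$, in terms of $d$, is the Bernoulli bound of~\cite{FPT26}. We give a short proof, based on Behrend's spheres~\cite{Beh46}, because we need to control the number of items.

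\subsection{Organization}
Section~\ref{sec:model} defines the three settings. Section~\ref{sec:single} treats single-minded buyers, and Section~\ref{sec:routing} treats network routing. Section~\ref{sec:future} lists the questions that remain. Two supporting proofs appear in Appendix~\ref{app:single}.

\section{Our Model}\label{sec:model}

We write $[k]=\{1,\ldots,k\}$, and $\log$ denotes the logarithm to base $2$. There are finitely many buyers, who arrive in a fixed and known order. Their values are independent, with known distributions supported on finite sets of nonnegative integers. We may also use rational values, since scaling does not affect any ratio. A buyer is \emph{active} if her value is positive.

In the \emph{single-minded} setting, there are $B$ copies of each item, and each buyer has a fixed and known bundle of distinct items. A set of buyers is \emph{feasible} if no item lies in more than $B$ of their bundles. In the \emph{routing} setting, there is a directed graph in which every edge has capacity $B$, and each buyer has a fixed and known source and target. Each accepted buyer must receive a directed path from her source to her target, and no edge may lie on more than $B$ of these paths.

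An online algorithm learns the value of a buyer when she arrives. It must then accept or reject her, and in the routing setting it must also fix her path. The \emph{welfare} is the total value of the accepted buyers. For an instance $\mathcal F$, let $\opt$ be the maximum welfare of a feasible solution for the realized values, and let $\alg$ be the welfare of an online algorithm. Define
\[
\gap(\mathcal F)=\frac{\E[\opt]}{\sup\E[\alg]},
\]
where the supremum is over all randomized online algorithms. Always $\gap(\mathcal F)\ge 1$. We denote by $\gapm(m,B)$, $\gapd(d,B)$ and $\gapn(m,B)$ the supremum of $\gap(\mathcal F)$ over, respectively, single-minded instances with at most $m$ items, single-minded instances with bundles of size at most $d$, and routing instances with at most $m$ edges.

We quote the following upper bounds for comparison. None of our lower-bound proofs uses them.

\begin{theorem}[\cite{FPT25}]\label{thm:upper}
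We have $\gapm(m,B)=O(m^{1/(B+1)})$, $\gapd(d,B)=O(d^{1/B})$, and $\gapn(m,B)=O(m^{1/(B+1)})$. Each bound is achieved by static and anonymous bundle pricing.
\end{theorem}

\section{Competitive Ratio for Single-Minded Buyers}\label{sec:single}

Throughout this section, all constants are absolute. In particular, $B$ may grow with $m$ or $d$.

\subsection{Warm up: Markets with $m$ Items}\label{sec:items}

\begin{theorem}\label{thm:items}
There are constants $c,C>0$ such that, for all $m\ge 2$ and $B\ge 1$,
\[
\gapm(m,B)\ \ge\ c\cdot m^{1/(B+1)}\cdot 2^{-C\sqrt{\log m}/(B+1)^{3/2}}.
\]
The bound holds with i.i.d.\ values in $\{0,1\}$ and for every arrival order.
\end{theorem}

The proof uses the following lemma, which is proved in Appendix~\ref{app:qi}.

\begin{lemma}\label{lem:qi}
Let $s\ge 2$ be a power of two. There are a set $X$ with $|X|\le s^2\cdot 2^{O(\sqrt{\log s})}$ and partitions $(P_{a,1},\ldots,P_{a,s})$ of $X$, one for each $a\in[s^s]$, such that $P_{a,j}\cap P_{a',j'}\ne\emptyset$ for all $a\ne a'$ and all $j,j'\in[s]$.
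\end{lemma}

Let $s\ge 2B$ be a power of two, and take the partitions of Lemma~\ref{lem:qi}. The items are the pairs $(W,x)$ with $W\subseteq[s]$, $|W|=B-1$ and $x\in X$. There is a buyer $(a,j)$ for every \emph{group} $a\in[s^s]$ and every \emph{position} $j\in[s]$. Her bundle is
\[
S_{a,j}=\{(W,x)\ :\ j\in W\ \text{ or }\ x\in P_{a,j}\}.
\]
Her value is $1$ with probability $B/s$, and $0$ otherwise.

\begin{lemma}\label{lem:groups}
Every group is feasible. Every feasible set of more than $B$ buyers lies within one group.
\end{lemma}

\begin{proof}
Within group $a$, the item $(W,x)$ is demanded only by the $B-1$ buyers with positions in $W$ and by the buyer whose class contains $x$. So the group is feasible.

Now consider a set of more than $B$ buyers that contains $(a,j)$ and $(a',j')$ with $a\ne a'$. Pick $B-1$ further buyers from the set, and let $W$ be a set of $B-1$ positions that includes all of theirs. Pick $x\in P_{a,j}\cap P_{a',j'}$. All these $B+1$ buyers demand $(W,x)$, so the set is infeasible.
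\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:items}]
Each of the $s^s$ groups is fully active with probability at least $s^{-s}$, independently of the others. Hence $\E[\opt]\ge(1-1/e)s\ge s/2$.

Consider any online algorithm. Let $Y$ be the number of active buyers who arrive after the first accepted buyer and belong to her group, with $Y=0$ if nobody is accepted. The values of later buyers are independent of the history, so $\E[Y]\le s\cdot B/s=B$. By Lemma~\ref{lem:groups},
\[
\alg\le\max\{B,1+Y\}\le B+Y.
\]
Thus $\E[\alg]\le 2B$, and the ratio is at least $g/4$, where $g=s/B\ge 2$.

It remains to count the items. We have $\binom{s}{B-1}\le(6g)^{B-1}$ and $\sqrt{\log s}\le\sqrt{\log B}+\sqrt{\log g}$. So there are constants $C,C'\ge 1$ such that the number of items is at most
\[
(6g)^{B-1}\cdot B^2g^2\cdot 2^{C\sqrt{\log B}}\cdot 2^{C\sqrt{\log g}}
\ \le\ (C'g)^{B+1}\cdot 2^{C\sqrt{\log g}}.
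\]
Given $m$, put $g_0=m^{1/(B+1)}$ and $g_1=(g_0/C')\cdot 2^{-C\sqrt{\log g_0}/(B+1)}$. We claim that the ratio can be made at least $g_1/8$, which is the theorem. This is trivial if $g_1<4$. Otherwise, let $s$ be the largest power of two that is at most $Bg_1$. Then $2\le g_1/2\le g\le g_1\le g_0$. The instance has at most $g_0^{B+1}=m$ items, and its ratio is at least $g_1/8$.
\end{proof}

\subsection{Bundles of Size at Most $d$}\label{sec:size}

The instance above loses a superpolylogarithmic factor in Lemma~\ref{lem:qi}. When only the bundle size is restricted, we can avoid this loss by using many more items and unequal values.

\begin{theorem}\label{thm:size}
For all $d\ge 2$ and $B\ge 1$, $\gapd(d,B)=\Omega\big((d/\log d)^{1/B}\big)$.
\end{theorem}

Fix an integer $g\ge 3$, and put $s=Bg$ and $h=\lceil g^{B-1}\ln g\rceil$. The instance has $g$ \emph{stages}, and stage $i$ consists of $n_i$ \emph{blocks}. We set $n_g=1$, and for $i=g-1,\ldots,1$ we set
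\[
R_i=s\sum_{k>i}n_k,\qquad n_i=100\,g\,h^2R_i^2.
\]

\paragraph{Items.}
For each block $\beta$ and each $W\subseteq[s]$ with $|W|=B$, there is an item $(\beta,W)$. Let $M_i$ be the set of items of the blocks of stage $i$. Let $\Lambda_i=\prod_{k<i}(M_k)^h$. An element of $\Lambda_i$ is a \emph{list} of $h$ items, with repetition allowed, from each earlier stage. The set $\Lambda_1$ contains only the empty list.

\paragraph{Buyers.}
Stage $i$ has a buyer $(\beta,j,\lambda)$ for each of its blocks $\beta$, each position $j\in[s]$, and each list $\lambda\in\Lambda_i$. She demands all items $(\beta,W)$ with $j\in W$, together with all items that appear in $\lambda$. Her value is $1/(sn_i)$ with probability $1/|\Lambda_i|$, and $0$ otherwise. The stages arrive in the order $1,\ldots,g$.

Thus each stage has expected total value $1$. Every bundle has size at most
\begin{equation}\label{eq:size}
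\binom{s}{B}+gh\ \le\ (eg)^B+2g^B\ln g\ \le\ 3(eg)^B\ln g.
\end{equation}

The prophet serves one active buyer in each position that has one, and gives up the few blocks that later active buyers need. The calculation is in Appendix~\ref{app:opt}.

\begin{lemma}\label{lem:size-opt}
$\E[\opt]\ge g/2$.
\end{lemma}

We turn to online algorithms. Let $\rho_i$ be the welfare collected in stage $i$, and let $f_i$ be the fraction of the items of $M_i$ that are sold out at the end of that stage.

\begin{lemma}\label{lem:soldout}
In every execution, $\rho_i\le 1$ and $\rho_i\le 1/g+e\,f_i^{1/B}$.
\end{lemma}

\begin{proof}
Fix a block $\beta$ of stage $i$. Let $y$ be the number of its buyers that are accepted, and let $f$ be the fraction of its items that are sold out at the end of the stage. To each set of $B$ accepted buyers of $\beta$, assign a set $W$ of $B$ positions that includes all of theirs. These buyers use all copies of $(\beta,W)$. Two different sets of buyers cannot be assigned the same $W$, as that item would then have more than $B$ users. Hence
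\[
\binom{y}{B}\le f\binom{s}{B}.
\]
In particular $y\le s$. If $y\ge B$, we also get $(y/B)^B\le f\,(es/B)^B$. In all cases, therefore, $y/s\le 1/g+ef^{1/B}$. The welfare $\rho_i$ is at most the average of $y/s$ over the blocks, and $f_i$ is the average of $f$. The lemma follows because $f\mapsto f^{1/B}$ is concave.
\end{proof}

\begin{lemma}\label{lem:size-alg}
Every online algorithm has $\E[\alg]\le 6$.
\end{lemma}

\begin{proof}
Let $\tau$ be the first stage with $f_1+\cdots+f_\tau>g^{1-B}$, and let $\tau=g+1$ if there is none. By Lemma~\ref{lem:soldout} and concavity,
\[
\sum_{i<\tau}\rho_i\ \le\ 1+e\sum_{i<\tau}f_i^{1/B}\ \le\ 1+eg\left(\frac{g^{1-B}}{g}\right)^{1/B}=1+e.
\]
Stage $\tau$, if it exists, contributes at most $1$.

Now condition on the history up to the end of stage $\tau$, and consider a stage $i>\tau$. A buyer of this stage can be accepted only if her list avoids all items that are already sold out. The fraction of such lists in $\Lambda_i$ is at most
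\[
\prod_{k\le\tau}(1-f_k)^h\ \le\ \exp(-hg^{1-B})\ \le\ 1/g.
\]
The values in stage $i$ are independent of the history. Hence the conditional expectation of $\rho_i$ is at most $1/g$, and the stages after $\tau$ contribute at most $1$ in total. Altogether $\E[\alg]\le 3+e\le 6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $g=\lfloor (d/(3\ln d))^{1/B}/e\rfloor$. If $g<3$, the claimed bound is a constant and there is nothing to prove. Otherwise $3\le g\le d$, so by~\eqref{eq:size} all bundles have size at most $d$. By Lemmas~\ref{lem:size-opt} and~\ref{lem:size-alg}, the ratio is at least $g/12$.
\end{proof}

\section{Competitive Ratio for Network Routing}\label{sec:routing}

In this section $B$ is fixed, and constants may depend on it.

\begin{theorem}\label{thm:routing}
For every fixed $B\ge 1$, $\gapn(m,B)=\Omega\big(m^{1/(6B+21)}\big)$. The bound holds for acyclic networks with i.i.d.\ values in $\{0,1\}$.
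\end{theorem}

We construct the network in Section~\ref{sec:network}, and analyze the prophet and the online algorithm in Sections~\ref{sec:prophet} and~\ref{sec:online}. Let $g$ be a sufficiently large integer, and put
\[
r=6g,\qquad K=\lceil r\ln(2r)\rceil,\qquad N=gK,\qquad L=3N^{B+2}.
\]
There will be $r$ segments in each gadget, $N$ directions and $L$ layers. Each buyer will be active with probability $1/K$.

\subsection{The Network}\label{sec:network}

\paragraph{Lines and points.}
For $a\in[N]$, let $u_a=(a,a^2)$. A \emph{line} is a pair $\ell=(a,x)$ with $a\in[N]$ and $x\in[LN]\times[LN^2]$. We call $a$ its \emph{direction}. In each \emph{layer} $t\in[L]$, the line passes through the \emph{point} $(t,x+tu_a)$. At most one line of each direction passes through a given point.

The number of lines is $n=L^2N^4$. Let $\zset$ be the set of points that lie on some line. Since $x+tu_a\in[2LN]\times[2LN^2]$, we have
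\begin{equation}\label{eq:points}
|\zset|\le 4L^3N^3=4Ln/N.
\end{equation}

\paragraph{Buyers.}
Each line $\ell$ has its own vertices $\ell_0,\ell_1,\ldots,\ell_L$. We identify $\ell$ with a buyer whose source is $\ell_0$ and whose target is $\ell_L$. Her value is $1$ with probability $1/K$, and $0$ otherwise. The buyers arrive in $N$ \emph{rounds}, where round $a$ consists of the lines of direction $a$ in any fixed order.

\paragraph{Cores and labels.}
At each point that lies on at least $B$ lines, we select $B$ of these lines as the \emph{core} of the point. Every other line through the point gets a \emph{label} in $[r]$ at that point. The next lemma describes how we make these choices.

\begin{lemma}\label{lem:labels}
Let $T=3nN^B$. The cores and labels can be chosen so that the following holds for all disjoint sets $I,U$ of lines. If at least $T$ points each lie on at least $B$ lines of $I$ and at least $K$ lines of $U$, then there is a point whose core is contained in $I$, and at which every label in $[r]$ is carried by a line of $U$.
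\end{lemma}

\begin{proof}
Independently at each point, choose the core uniformly at random, and then choose the labels uniformly and independently. Fix $I$ and $U$, and consider a point on at least $B$ lines of $I$ and at least $K$ lines of $U$. Its core is contained in $I$ with probability at least $1/\binom NB\ge N^{-B}$. In that case all lines of $U$ through the point receive labels, and the probability that they miss some label is at most $r(1-1/r)^K\le 1/2$.

If there are at least $T$ such points, the probability that all of them fail is therefore at most $\exp(-T/(2N^B))=e^{-3n/2}$. There are $3^n$ pairs $(I,U)$, and $3^ne^{-3n/2}<1$. So some choice works for all pairs.
\end{proof}

Fix cores and labels as in Lemma~\ref{lem:labels}. In each core, designate an arbitrary line as the \emph{chooser}.

\paragraph{Gadgets.}
Let $z$ be a point in layer $t$. If fewer than $B$ lines pass through $z$, its gadget consists of one edge $\ell_{t-1}\to\ell_t$ for each such line $\ell$.

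Otherwise, the gadget is built around a directed path on new vertices, called the \emph{spine}. The spine consists of $r$ vertex-disjoint \emph{segments}, with an edge from the last vertex of segment $j$ to the first vertex of segment $j+1$ for each $j<r$. Segment $j$ has one edge $e_{z,\ell}$ for each line $\ell$ with label $j$ at $z$. If there is no such line, the segment is a single vertex. Each line $\ell$ through $z$ is attached to the spine as follows.
\begin{enumerate}
\item If $\ell$ is not in the core, add an edge from $\ell_{t-1}$ to the tail of $e_{z,\ell}$, and an edge from the head of $e_{z,\ell}$ to $\ell_t$.
\item If $\ell$ is the chooser, add edges from $\ell_{t-1}$ to the first vertex of every segment, and from the last vertex of every segment to $\ell_t$.
\item If $\ell$ is one of the other $B-1$ core lines, add an edge from $\ell_{t-1}$ to the first vertex of the spine, and an edge from the last vertex of the spine to $\ell_t$.
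\end{enumerate}
All edges have capacity $B$. The network is acyclic, since every gadget is acyclic and the gadgets of layer $t$ lead from vertices with index $t-1$ to vertices with index $t$.

A path can move from one line to another inside a gadget. The following convexity argument, as in~\cite{Hes03,CGKT07}, shows that it can then never reach its target.

\begin{lemma}\label{lem:detour}
For every line $\ell$, every path from $\ell_0$ to $\ell_L$ visits all of $\ell_0,\ell_1,\ldots,\ell_L$.
\end{lemma}

\begin{proof}
The path passes through exactly one gadget in each layer $t$, say that of the point $(t,y_t)$. For $1\le t<L$, it moves from this gadget to the next through a vertex of a line that contains both points. If this line has direction $a_t$, then $y_{t+1}-y_t=u_{a_t}$.

Let $a$ be the direction of $\ell$. The first and last points lie on $\ell$, so $\sum_{t<L}u_{a_t}=(L-1)u_a$. The two coordinates of this equation give
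\[
\sum_{t<L}(a_t-a)^2=\sum_{t<L}a_t^2-2a\sum_{t<L}a_t+(L-1)a^2=0.
\]
Hence $a_t=a$ for all $t$. So all the points lie on $\ell$, and $\ell$ is the only line of direction $a$ through them.
\end{proof}

Since the spine is a directed path, the lemma has the following consequence.

\begin{observation}\label{obs:forced}
Consider a point $z$ that has a core. Every route of a non-core line $\ell$ through $z$ contains $e_{z,\ell}$. Every route of the chooser contains an entire segment. Every route of another core line contains the entire spine.
\end{observation}

\subsection{Welfare of the Prophet}\label{sec:prophet}

\begin{lemma}\label{lem:net-opt}
For sufficiently large $g$, $\E[\opt]\ge n/(2K)$.
\end{lemma}

\begin{proof}
Suppose that every point lies on fewer than $r$ active lines. We show that all active lines can then be routed. At each point $z$ with a core, some label is carried by no active line. If the chooser is active, route her through the corresponding segment only. The passage of every other line through the gadget is forced.

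An edge $e_{z,\ell}$ is then used by at most $B-1$ core lines other than the chooser, and by at most one of $\ell$ and the chooser. An edge between two segments is used by at most $B-1$ lines. An edge outside the spines is used by at most one line. So the routing is feasible.

A given point lies on $r$ or more active lines with probability at most
\[
\binom Nr K^{-r}\le\left(\frac{eN}{rK}\right)^r=(e/6)^r\le 2^{-r}.
\]
The number of active lines has expectation $n/K$ and never exceeds $n$. Hence
\[
\E[\opt]\ge n/K-n|\zset|2^{-r}.
\]
This proves the lemma, because $r=6g$ while $K$ and $|\zset|$ are bounded by polynomials in $g$.
\end{proof}

\subsection{Welfare of Online Algorithms}\label{sec:online}

Fix an online algorithm. We may assume that it accepts only active buyers. For $0\le a<N$, let $I_a$ be the set of lines accepted in the first $a$ rounds. Let $U_a$ be the set of lines of direction greater than $a$ that, after these rounds, still have a route with spare capacity on every edge. Loads never decrease, so $U_0\supseteq U_1\supseteq\cdots$, and every line accepted after round $a$ belongs to $U_a$.

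We say that a point is \emph{crowded} at time $a$ if it lies on at least $B$ lines of $I_a$. It is \emph{open} at time $a$ if it lies on at least $K$ lines of $U_a$.

\begin{lemma}\label{lem:crowded}
In every execution and at every time $a$, fewer than $T$ points are both crowded and open.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:labels} to the disjoint sets $I_a$ and $U_a$. We obtain a point $z$ whose core has been accepted, and at which every label is carried by a line of $U_a$. By Observation~\ref{obs:forced}, the chooser uses some entire segment $j$, and so do the other $B-1$ core lines. Thus all edges of segment $j$ are full.

Let $\ell\in U_a$ have label $j$ at $z$. Every route of $\ell$ contains $e_{z,\ell}$, which is an edge of segment $j$. This contradicts the definition of $U_a$.
\end{proof}

\begin{lemma}\label{lem:net-alg}
Every online algorithm has $\E[\alg]\le(4B+5)\,n/N$.
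\end{lemma}

\begin{proof}
We count the pairs $(\ell,z)$ in which $\ell$ is an accepted line and $z$ is a point on $\ell$. There are exactly $L\cdot\alg$ such pairs. If $\ell$ arrives in round $a+1$, then the pair falls into at least one of the following cases.

\textbf{Case 1. $z$ is not crowded at time $a$.}
Each round contains at most one line through $z$. So $\ell$ is among the first $B$ accepted lines through $z$. There are at most $B|\zset|$ such pairs.

\textbf{Case 2. $z$ is both crowded and open at time $a$.}
By Lemma~\ref{lem:crowded}, each round contributes fewer than $T$ such pairs. The total is at most $NT=3nN^{B+1}=Ln/N$.

\textbf{Case 3. $z$ is not open at time $a$.}
Fix $z$, let $a_z$ be the first time at which it is not open, and condition on the history up to that time. Every line that forms a pair of this kind with $z$ is an active line of $U_{a_z}$ through $z$. Fewer than $K$ lines of $U_{a_z}$ pass through $z$. None of them has arrived yet, so each is active with conditional probability $1/K$. Hence the expected number of such pairs is at most $1$ for each point, and at most $|\zset|$ in total.

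Adding the three bounds and using~\eqref{eq:points}, we get
\[
L\cdot\E[\alg]\ \le\ (B+1)|\zset|+Ln/N\ \le\ (4B+5)\,Ln/N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:routing}]
By Lemmas~\ref{lem:net-opt} and~\ref{lem:net-alg}, the ratio of the instance is at least
\[
\frac{N}{2K(4B+5)}=\frac{g}{8B+10}.
\]
Each gadget has at most $3N+3r\le 6N$ edges. By~\eqref{eq:points}, the network has at most $24L^3N^4=648\,N^{3B+10}$ edges. Since $N=O(g^2\log g)$, this is at most $g^{6B+21}$ for large $g$. Taking $g=\lfloor m^{1/(6B+21)}\rfloor$ completes the proof.
\end{proof}

\section{Future Work}\label{sec:future}

Together with Theorem~\ref{thm:upper}, our results show that static bundle pricing achieves the optimal exponent for single-minded buyers at every supply. It is optimal up to a constant factor once $B\ge\log\log d$, or once $B\ge(\log m)^{1/3}$, in the respective setting. Three questions remain. First, for small $B$ we do not know whether the lower-order factors in Theorems~\ref{thm:items} and~\ref{thm:size} are necessary. Second, we have not determined the exact exponent for routing, which lies between $1/(6B+21)$ and $1/(B+1)$. Third, our network relies on edge directions to exclude detours, and it would be interesting to determine the ratio for undirected networks at every capacity.

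\appendix

\section{Missing Details from Section~\ref{sec:single}}\label{app:single}

\subsection{Proof of Lemma~\ref{lem:qi}}\label{app:qi}

\begin{proof}
Identify $[s]$ with the additive group $G=\mathbb F_2^{\log s}$. Put
\[
k=s\log s,\qquad D=\lceil\sqrt{\log k}\,\rceil,\qquad w=\big\lceil((D+2)k)^{1/D}\big\rceil,
\]
and let $Q=\{0,\ldots,w-1\}^{D+2}$. The squared Euclidean norm takes at most $(D+2)w^2$ values on $Q$. So at least $w^D/(D+2)\ge k\ge s$ points of $Q$ have the same norm. Choose distinct points $\gamma_i$ among them, one for each $i\in G$. Since the norms are equal,
\begin{equation}\label{eq:sphere}
\langle\gamma_i,\gamma_c\rangle<\langle\gamma_c,\gamma_c\rangle\qquad\text{whenever } i\ne c.
\end{equation}

Let $Y=Q+Q$ and $X=Y\times G$. Then
\[
|Y|\le(2w)^{D+2}\le 4^{D+2}\big((D+2)k\big)^{1+2/D}=s\cdot 2^{O(\sqrt{\log s})},
\]
so $X$ has the required size. For each set $A\subseteq Q$, define $\varphi_A:Y\to G$ and the classes $P_{A,j}$, $j\in G$, by
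\[
\varphi_A(y)=\sum_{i\in G:\ y-\gamma_i\in A}i,
\qquad
P_{A,j}=\{(y,\varphi_A(y)+j):y\in Y\}.
\]
For each $A$ these classes partition $X$. There are $2^{|Q|}\ge 2^k=s^s$ choices of $A$.

Let $A\ne A'$ and $j,j'\in G$, and put $c=j+j'$. Choose a point $p$ of the symmetric difference $A\triangle A'$ that maximizes $\langle p,\gamma_c\rangle$, and let $y=p+\gamma_c\in Y$. For $i\ne c$, inequality~\eqref{eq:sphere} gives $\langle y-\gamma_i,\gamma_c\rangle>\langle p,\gamma_c\rangle$, so $y-\gamma_i\notin A\triangle A'$. On the other hand, $y-\gamma_c=p\in A\triangle A'$. Since $G$ has characteristic two,
\[
\varphi_A(y)+\varphi_{A'}(y)=\varphi_{A\triangle A'}(y)=c=j+j'.
\]
Hence $(y,\varphi_A(y)+j)$ lies in both $P_{A,j}$ and $P_{A',j'}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:size-opt}}\label{app:opt}

\begin{proof}
Call a block \emph{touched} if one of its items appears in the list of an active buyer. Say that a \emph{collision} occurs if some item appears in the lists of two different active buyers.

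Suppose that there is no collision. In each untouched block, serve one active buyer in every position that has one. This is feasible. An item $(\beta,W)$ of an untouched block is used by at most one buyer for each of the $B$ positions in $W$. An item of a touched block is used only through lists, and hence at most once.

Let $Y_i$ be the number of pairs (block, position) of stage $i$ that have an active buyer, and let $Z_i$ be the number of touched blocks of stage $i$. Since $Y_i\le sn_i$, in every realization
\[
\opt\ \ge\ \sum_{i=1}^g\left(\frac{Y_i}{sn_i}-\frac{Z_i}{n_i}\right)-g\cdot\mathbf 1[\text{collision}].
\]
We bound the three terms in expectation.

Each pair (block, position) of stage $i$ has $|\Lambda_i|$ buyers, each active with probability $1/|\Lambda_i|$. So $\E[Y_i]\ge(1-1/e)sn_i$.

We have $Z_g=0$. For $i<g$, the expected number of active buyers after stage $i$ is $R_i$, and each of them touches at most $h$ blocks of stage $i$. So $\E[Z_i]/n_i\le hR_i/n_i\le 1/(100g)$.

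Finally, fix $i<g$ and an item of $M_i$. In every later stage, it appears in at most an $h/|M_i|$ fraction of the lists. So the expected number of active buyers who list it is at most $hR_i/|M_i|$. By independence, two active buyers list it with probability at most $(hR_i/|M_i|)^2$. Summing over all items and using $|M_i|\ge n_i$, we obtain
\[
\Pr[\text{collision}]\ \le\ \sum_{i<g}\frac{h^2R_i^2}{n_i}\ \le\ \frac1{100}.
\]
Therefore $\E[\opt]\ge(1-1/e)g-1/100-g/100\ge g/2$.
\end{proof}

\end{document}
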